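\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}

\begin{document}
\title{All--loop leading corrections for Higgs--portal dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy scalar dark matter annihilates through the Higgs portal into a fermion pair with an amplitude proportional to the Higgs vacuum expectation value. The corrections to this amplitude have been computed at one loop, but the usual electroweak Sudakov resummation does not apply to it. We sum its leading double logarithms to all orders in the Standard Model couplings and show that they do not exponentiate. For $t$, $c$, $\mu$ and $\tau$ final states, the result is a Sudakov factor times a confluent hypergeometric function. For $b$ quarks, it solves the same differential equation with a source due to soft top quarks. In the top channel, the new two--loop electroweak term is about forty times the one predicted by exponentiation and has the opposite sign. The resummed amplitude is also free of the unbounded growth previously found for chirality--flipping amplitudes in broken gauge theories.
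\end{abstract}

\section{Introduction}

The nature of dark matter (DM) has been an open question since the 1930s~\cite{Zwicky}. One of the most economical proposals adds to the Standard Model (SM) a stable real scalar $S$~\cite{singlet}, which reaches ordinary matter through a Higgs portal~\cite{PW}. Direct searches have excluded most of its parameter space. Away from the Higgs resonance, a thermal relic must now have a mass $m_S$ of many TeV~\cite{EH}, where loop corrections carry large logarithms of $m_S/M_W$.

Arroyo and Ramos-S\'anchez~\cite{ARS} evaluated numerically the one--loop cross section for $SS\to f\bar f$, with $f=t,b,c,\mu,\tau$. They found reductions of $13\%$ to $30\%$ in the top channel for $m_S$ between 1 and 3 TeV. Later work has treated the resonant region~\cite{Laine}, the corrections in the portal coupling~\cite{EH}, and the full electroweak and QCD corrections in a complex singlet model~\cite{Brica}, all at next--to--leading order.

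Higher orders are understood for amplitudes that survive when the Higgs vacuum expectation value (VEV) $v$ is switched off. Their double logarithms exponentiate~\cite{FLMM,EW}. The amplitude for $SS\to f\bar f$ is proportional to $v$ and is not of this kind. The closest earlier study is that of Ciafaloni, Ciafaloni and Comelli~\cite{CCC}, who resummed chirality--flipping amplitudes in a broken abelian theory. They attached soft gauge bosons to the fermions and obtained an exponential that can grow without bound. In QCD, mass--suppressed amplitudes have been resummed by Liu and Penin~\cite{LP} and by others~\cite{LN,Bell}, but there the mass carries no gauge charge.

The charge of the VEV is the new element in this work. Taking it into account, we find that the tree amplitude is multiplied by
\begin{equation}\label{eq:main}
F=e^{-C_RL^2/2}\;{}_1F_1\!\left(\frac{\delta-C_H}{4\delta};\frac12;-\frac{\delta L^2}{2}\right),\qquad \delta=C_L-C_R\,,
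\end{equation}
where $L\simeq\ln(4m_S^2/M_W^2)$, and $C_L$, $C_R$, $C_H$ are the gauge Casimirs of $f_L$, $f_R$ and the Higgs doublet, normalized as in eq.~\eqref{eq:C}. This holds when the Yukawa coupling of the isospin partner of $f$ is negligible. We also obtain the general case, which is needed for $b$ quarks. To our knowledge, neither result was known beyond one loop.

Section~\ref{sec:portal} fixes the model and the observable. Section~\ref{sec:loops} contains the derivation, several checks and the size of the corrections. In section~\ref{sec:end} we discuss the results and their limits.

\section{The scalar Higgs portal}\label{sec:portal}

The field $S$ is odd under a $\mathbb Z_2$ symmetry, and the Lagrangian is
\begin{equation}
\mathcal L=\mathcal L_{SM}+\frac12(\partial S)^2-\frac12\mu_S^2S^2-\frac{\lambda_{hs}}2S^2H^\dagger H-\frac{\lambda_S}4S^4 .
\end{equation}
At leading order in $\lambda_{hs}$, and to all orders in the SM couplings, the annihilation amplitude is $-\lambda_{hs}\langle f\bar f|H^\dagger H(0)|0\rangle$. At tree level, one Higgs field is replaced by its VEV and the other decays into the fermions. With $N_c$ colours, this gives
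\begin{equation}
(\sigma v_{rel})_{\rm tree}=\frac{N_c\lambda_{hs}^2m_f^2}{4\pi}\,\frac{(1-m_f^2/m_S^2)^{3/2}}{(4m_S^2-m_h^2)^2}\,.
\end{equation}
The overall normalization differs from that of~\cite{ARS} and drops out of all ratios below.

We take $s\simeq4m_S^2\gg M^2$, where $M\sim M_W\sim m_h\sim m_t$, and define $L=\ln(s/M^2)$. Additional radiation is allowed only if its momentum transverse to the $f\bar f$ axis is below $M$. Real and virtual photons and gluons below $M$ then cancel, and
\begin{equation}
\sigma=\sigma_{\rm tree}\,|F(L)|^2 ,
\end{equation}
where $F$ is the ratio of the full amplitude to the tree amplitude, with loops cut off at $M$. We compute all terms of order $g^{2n}L^{2n}$, with $g$ any gauge or Yukawa coupling. The running of the couplings, the phase of $\ln(-s)$ and the differences among the weak--scale masses affect only lower powers of $L$. Quark mixing is neglected.

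By CP symmetry it suffices to consider the pair $f_L(p_1)\,\overline{f_R}(p_2)$. Let $T_1$ and $T_2$ be its gauge generators, with the couplings included. Let $T_H$ be that of the Higgs field that completes the pair to a singlet, so that $T_1+T_2+T_H=0$. Summing over $SU(3)\times SU(2)\times U(1)$, we set
\begin{equation}\label{eq:C}
C_L=\frac{T_1^2}{8\pi^2}\,,\qquad C_R=\frac{T_2^2}{8\pi^2}\,,\qquad C_H=\frac{T_H^2}{8\pi^2}\,.
\end{equation}
Since the three fields form a singlet, the products of different generators are also numbers:
\begin{equation}
c_0=-\frac{T_1\cdot T_2}{8\pi^2}\,,\qquad c_L=-\frac{T_1\cdot T_H}{8\pi^2}\,,\qquad c_R=-\frac{T_2\cdot T_H}{8\pi^2}\,.
\end{equation}
They satisfy $C_L=c_0+c_L$, $C_R=c_0+c_R$ and $C_H=c_L+c_R$, and hence $\delta=c_L-c_R$. We also need $\kappa=y_{f'}^2/16\pi^2$, where $y_{f'}$ is the Yukawa coupling of the isospin partner of $f$. Table~\ref{tab:c} lists these coefficients.

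\begin{table}[h]
\caption{\label{tab:c}The coefficients in the SM, multiplied by $8\pi^2$.}
\centering
\begin{tabular}{lcccc}
\hline
$f$ & $c_0$ & $c_L$ & $c_R$ & $\kappa$\\
\hline
$t,\ c$ & $\frac43g_s^2+\frac19g'^2$ & $\frac34g^2-\frac1{12}g'^2$ & $\frac13g'^2$ & $\frac12y_b^2,\ \frac12y_s^2$\\[2pt]
$b$ & $\frac43g_s^2-\frac1{18}g'^2$ & $\frac34g^2+\frac1{12}g'^2$ & $\frac16g'^2$ & $\frac12y_t^2$\\[2pt]
$\mu,\ \tau$ & $\frac12g'^2$ & $\frac34g^2-\frac14g'^2$ & $\frac12g'^2$ & $0$\\
\hline
\end{tabular}
\end{table}

\section{All--loop corrections in the scalar portal}\label{sec:loops}

\subsection{The lowest orders}

We begin with the simplest graphs, in 't~Hooft--Feynman gauge. At one loop, a double logarithm requires a soft particle exchanged between the two energetic lines. A gauge boson gives the Sudakov term $-c_0L^2/2$.

A soft fermion can be exchanged if $H^\dagger H$ first creates two scalars. Only the mass term of its propagator gives a double logarithm, and the contributions of the two neutral scalars cancel. For $f=b$, the charged Goldstone coupling $\phi^+\bar t\,(y_tP_L-y_bP_R)\,b+{\rm h.c.}$ gives the numerator $-y_ty_bm_t=-y_t^2m_b$. The scalar triangle is $L^2/2s$. The graph therefore adds $y_t^2m_bL^2/(32\pi^2s)$ to the tree coefficient $m_b/s$. For a general fermion,
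\begin{equation}\label{eq:1loop}
F=1+\tfrac12(\kappa-c_0)L^2+\dots
\end{equation}

A new type of graph appears at two loops. The Higgs field that was replaced by its VEV can instead propagate to a vertex with the VEV and two gauge bosons, one attached to each fermion. With eikonal couplings, this graph gives
\begin{equation}
\Delta F=\int\!\frac{d^4k\,d^4\ell}{(2\pi)^8}\,
\frac{4s\,(T_1\cdot T_H)(T_2\cdot T_H)}{(k^2-M^2)(k+p_1)^2\,(\ell^2-M^2)(\ell+p_2)^2\,[(k+\ell)^2-M^2]}\,.
\end{equation}
Combine the first two denominators with a Feynman parameter $a$, and the next two with a parameter $b$. What remains is a sunrise integral with two squared propagators and Euclidean momentum $P^2=-abs$. With the measure $d^4k\,d^4\ell/\pi^4$, it behaves as $\ln^2(P^2/M^2)/P^2$ for $P^2\gg M^2$ and is bounded for smaller $P^2$. Setting $\zeta=\ln(1/ab)$, we find
\begin{equation}\label{eq:seagull}
\Delta F=-c_Lc_R\int_0^Ld\zeta\,\zeta\,(L-\zeta)^2=-\frac{c_Lc_R}{12}\,L^4 .
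\end{equation}
This is a leading term, and it is absent from the exponential of eq.~\eqref{eq:1loop}. We now sum all leading terms, without using eq.~\eqref{eq:seagull}.

\subsection{The soft operators}

We use infrared evolution in transverse momentum~\cite{IREE,FLMM}. Write a loop momentum as $\ell=\alpha p_1+\beta p_2+\ell_\perp$, and define
\begin{equation}
u=\ln(1/|\alpha|)\,,\qquad w=\ln(1/|\beta|)\,,\qquad t=\ln(s/\mu^2)\,.
\end{equation}
On--shell particles with $\ell_\perp=\mu$ lie on the segment $u+w=t$, with $u,w\geq0$. Each loop gives at most one logarithm from $\ell_\perp$ and one from the position on this segment. The leading terms thus come from soft particles with strongly ordered transverse momenta.

We integrate out all modes with $\ell_\perp>\mu$ and lower $\mu$ from $\sqrt s$ to $M$. For $\mu\gg M$ we may use the symmetric phase, with $H$ as an external field. At $\mu\sim M$ the evolution stops and $H$ is replaced by its VEV. Further insertions of the VEV are suppressed by $v^2/\mu^2$.

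The modes above $\mu$ are confined to points $\sigma_1p_1+\sigma_2p_2+x_\perp$ with $\sigma_1\sigma_2s\lesssim\mu^{-2}$ and $|x_\perp|\lesssim\mu^{-1}$. On a softer field, $\partial_{\sigma_1}\partial_{\sigma_2}$ is of order $s\ell_\perp^2$. Throughout this region we therefore have
\begin{equation}\label{eq:add}
H(\sigma_1p_1+\sigma_2p_2+x_\perp)=H(\sigma_1p_1)+H(\sigma_2p_2)-H(0)\,,
\end{equation}
up to powers of $\ell_\perp/\mu$. Soft fields thus enter only on the two light rays along $p_1$ and $p_2$, where gauge invariance joins them with Wilson lines. Insertions of field strengths are power suppressed.

A scalar source cannot create two massless fermions of opposite helicity, and the pair $f_L\overline{f_R}$ is not a gauge singlet. Every operator must therefore contain soft matter fields. A soft scalar costs a factor $\mu/\sqrt s$. A soft fermion that converts an energetic boson into a fermion costs the square root of this factor (cf.~\cite{LN}). Two classes of operators remain at the order of the tree amplitude.

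\emph{(i) One Higgs field.} It can sit at the origin, with weight $r(t)$. It can sit on ray 2 at $\sigma_2s=e^{u'}$, with weight $\rho(u',t)\,du'$. It can also sit on ray 1 at $\sigma_1s=e^{w'}$, with weight $\tilde\rho(w',t)\,dw'$. Here $0<u',w'<t$, and $r(0)=1$. Between the origin and the insertion, ray $i$ carries the charge $T_i+T_H$.

\emph{(ii) One soft fermion on each ray.} The source then creates two energetic bosons. If they are vectors, they come from a loop without infrared logarithms, and the contribution is subleading. If they are scalars, the one on ray 2 turns into $\overline{f_R}$ through $y_f$. Its antiparticle on ray 1 can turn into $f_L$ only through $y_{f'}$. A second factor $y_{f'}$ arises when the soft pair annihilates into $H$. This class is therefore proportional to $\kappa$ at all orders.

To probe class (i), give the outgoing $H$ a momentum $k=xp_1+zp_2+k_\perp$ with $k_\perp\lesssim\mu$. From now on, $u=\ln(1/x)$ and $w=\ln(1/z)$. An insertion on ray 2 carries the phase $e^{i\sigma_2sx/2}$. The weights are polynomials in $u'$ at each order, so this phase may be replaced by $\theta(u-u')$ up to subleading logarithms. The amplitudes for $z=0$, for $x=0$ and for $k=0$ are then
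\begin{equation}\label{eq:XF}
X(u,t)=r+\int_0^u\!\rho+\int_0^t\!\tilde\rho\,,\qquad
\tilde X(w,t)=r+\int_0^t\!\rho+\int_0^w\!\tilde\rho\,,\qquad
F(t)=X(t,t)\,.
\end{equation}
For general $k$ the amplitude is $X+\tilde X-F$. The quantity we want is $F(t)$ at $t=L$.

\subsection{The evolution equations}

Take $k=xp_1$ with $u\leq t$, and increase $t$ by $dt$. We need the one--loop graphs in the corresponding shell of $\ell_\perp$ that contain a logarithmic integral along the segment. Self--energies and the quartic coupling give none. In Feynman gauge there are four graphs to examine.

\emph{(a) Gauge boson between the two rays.} With an insertion at $\sigma_2$, the current of ray 2 is
\begin{equation}
\frac{p_2^\nu}{p_2\cdot\ell}\left[T_2+T_H\left(1-e^{i\sigma_2p_2\cdot\ell}\right)\right].
\end{equation}
A gauge boson at the point $(u'',w'')$ of the segment sees $T_2+T_H$ if $u''<u'$, and $T_2$ otherwise. Two eikonal charges contribute $T_a\cdot T_b\,dt\,du''/8\pi^2$. The graph thus multiplies an insertion on ray 2 by $-(c_0t+c_Lu')\,dt$. Likewise, it multiplies an insertion on ray 1 by $-(c_0t+c_Rw')\,dt$.

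\emph{(b) Gauge boson between $H$ and ray 2.} For an insertion on ray 1, put $\omega=e^{w'}/2$. The longitudinal integral is
\begin{equation}\label{eq:I}
\int\! d\alpha\,d\beta\;\frac{2x+\alpha}{\alpha}\;
\frac{s\,e^{i\omega\beta}}{(\alpha\beta s-\mu^2+i0)\,[(x+\alpha)\beta s-\mu^2+i0]}\,.
\end{equation}
Close the $\beta$ contour in the upper half plane. The two poles contribute for $\alpha=-a$ and for $\alpha=-a-x$, with $a>0$. Up to a term without logarithms, their sum is proportional to
\begin{equation}
\frac1{\mu^2}\int_0^\infty\! da\;e^{-ia_0/a}\left(\frac1a-\frac1{a+x}\right),\qquad a_0=\frac{\omega\mu^2}{s}\,.
\end{equation}
The integral equals $\ln(x/a_0)$ for $x\gg a_0$ and is bounded otherwise. The logarithm comes from the eikonal region $a\ll x$, which fixes the normalization as in (a). The resulting factor is $-c_R\max(t-u-w',0)\,dt$.

For an insertion on ray 2 or at the origin, no phase depends on $\beta$. The poles then cancel for $\alpha<-x$, and the logarithm comes from $\mu^2/s<|\alpha|<x$. If $u'<u$, all phases equal one in this range, and the factor is $-c_R(t-u)\,dt$. If $u'>u$, the graph oscillates like the tree term and drops out.

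\emph{(c) Gauge boson between $H$ and ray 1.} The numerator $(2k+\ell)\cdot p_1=\beta s/2$ cancels the eikonal denominator. The factor $(2x+\alpha)/\alpha$ in eq.~\eqref{eq:I} is replaced by a constant, and the same contour integration gives no logarithm.

\emph{(d) Annihilation of the soft fermions into $H$.} Let the exchanged fermion be at the point $(u',w')$ of the segment. The integral is logarithmic only if the momentum of $H$ is negligible in its propagators, which requires $u'<u$. By eq.~\eqref{eq:1loop}, it contributes $\kappa\,du'\,dt$.

The harder gauge bosons dress this graph as in~\cite{LP}. Those with $u''<u'$ and $w''<w'$ see the two scalars. Those with $w''>w'$ resolve $f_L$, and those with $u''>u'$ resolve $\overline{f_R}$. The three regions have areas $u'w'$, $u'^2/2$ and $w'^2/2$, which gives the factor
\begin{equation}
D(u',w')=\exp\left(-C_Hu'w'-\tfrac12C_Lu'^2-\tfrac12C_Rw'^2\right).
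\end{equation}

Adding the graphs with the weights of eq.~\eqref{eq:XF}, we obtain
\begin{align}
\partial_tX={}&-\left[c_0t+c_R(t-u)\right]X-c_L\int_0^u\!du'\,u'\rho(u',t)\nonumber\\
&-c_R\int_{t-u}^t\!dw'\,(w'-t+u)\,\tilde\rho(w',t)+\kappa\int_0^u\!du'\,D(u',t-u')\,.\label{eq:evol}
\end{align}
The equation for $\tilde X$ follows by exchanging the two rays. For $u\geq t$ the graphs no longer depend on $u$, so $F'(t)$ is the right--hand side of eq.~\eqref{eq:evol} at $u=t$. Comparing with $F(t)=X(t,t)$ gives $\rho(t,t)=0$.

\subsection{Solution}

On the segment $t=u+w$, define
\begin{equation}
A(u,w)=X(u,t)+\tilde X(w,t)-F(t)\,,\qquad E=c_0t+c_Lu+c_Rw=C_Lu+C_Rw\,.
\end{equation}
The function $A$ is the amplitude for emitting an on--shell soft scalar with $k_\perp=\mu$. We regard $\rho=\partial_uX$ as a function of $u$ and $w$ as well. Differentiating eq.~\eqref{eq:evol} with respect to $u$ and using $A=X-\int_w^t\tilde\rho$, we get
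\begin{equation}\label{eq:one}
(\partial_w+E)\,\rho=c_RA+\kappa D\,.
\end{equation}
Next, add the equations for $X$ and $\tilde X$ and subtract the one for $F$. The sources cancel, and the remaining integrals sum to $c_Lu(F-X)+c_Rw(F-\tilde X)$. Hence
\begin{equation}\label{eq:two}
\partial_tX+\partial_t\tilde X-F'=-EA\,,\qquad\text{that is,}\qquad(\partial_u+E)\,A=\rho\,.
\end{equation}
Since $\rho$ vanishes at $w=0$, we have $A(u,0)=e^{-C_Lu^2/2}$. Similarly, $A(0,w)=e^{-C_Rw^2/2}$.

Now substitute $A=e^{-C_Rt^2/2-\delta u^2/2}\,G$, and denote partial derivatives by subscripts. Then $\rho=e^{-C_Rt^2/2-\delta u^2/2}\,G_u$, and eq.~\eqref{eq:one} becomes
\begin{equation}\label{eq:G}
G_{uw}+\delta\,u\,G_u-c_RG=\kappa\,q\,,\qquad q=e^{-\gamma uw}\,,\qquad\gamma=C_H-C_R\,,
\end{equation}
with $G=1$ on both axes. Integrating over $u$ and $w$ determines $G$ uniquely, order by order. The problem is invariant under $u\to\lambda u$, $w\to w/\lambda$, so $G$ depends only on $\xi=uw$:
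\begin{equation}\label{eq:rec}
G=\sum_{n\geq0}G^{(n)}\xi^n\,,\qquad G^{(0)}=1\,,\qquad(n+1)^2G^{(n+1)}=(c_R-n\delta)\,G^{(n)}+\kappa\,\frac{(-\gamma)^n}{n!}\,.
\end{equation}
For $\kappa=0$ this is $G={}_1F_1(-c_R/\delta;1;-\delta\xi)$.

It remains to recover $F=X(0,t)+\int_0^t\rho$. Eq.~\eqref{eq:evol} gives $X(0,t)=e^{-C_Rt^2/2}$. With the notation $\langle\varphi\rangle=\int_0^tdu\,e^{-\delta u^2/2}\varphi(u,t-u)$, we thus have
\begin{equation}
F=e^{-C_Rt^2/2}\,Y\,,\qquad Y=1+\langle G_u\rangle\,.
\end{equation}
Direct differentiation gives $Y'=\langle G_{uw}\rangle$, because $G_u=0$ at $w=0$. For any $\varphi$, an integration by parts gives
\begin{equation}
\frac{d}{dt}\langle\varphi\rangle=\varphi(0,t)+\langle\varphi_u-\delta\,u\,\varphi\rangle\,.
\end{equation}
Apply this to $\varphi=G_{uw}=c_RG+\kappa q-\delta\,uG_u$. We have $\varphi(0,t)=c_R+\kappa$. Since $G$ depends only on $uw$, we also have $u\,(uG_u)_u=uw\,G_{uw}$, and so $\varphi_u=c_RG_u+\kappa q_u-\delta\,w\,\varphi$. Therefore
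\begin{equation}
Y''=c_RY+\kappa\left(1+\langle q_u\rangle\right)-\delta\,\langle(u+w)\,\varphi\rangle\,,
\end{equation}
and the last term is $-\delta\,t\,Y'$. Setting $t=L$, we reach our main result:
\begin{equation}\label{eq:ode}
\boxed{\;
\begin{gathered}
F=e^{-C_RL^2/2}\,Y(L)\,,\qquad Y(0)=1\,,\quad Y'(0)=0\,,\\
Y''+\delta L\,Y'-c_RY=\kappa\left[1-\gamma\int_0^L\!du\,(L-u)\,e^{-\delta u^2/2-\gamma u(L-u)}\right].
\end{gathered}\;}
\end{equation}
Through two loops this reads
\begin{equation}\label{eq:2loop}
F=e^{-c_0L^2/2}\left[1+\frac\kappa2L^2+\left(\frac{\kappa\,(c_0-3C_H)}{24}-\frac{c_Lc_R}{12}\right)L^4+\dots\right].
\end{equation}
For $\kappa=0$, the solution is
\begin{equation}
Y=\sum_{n\geq0}\frac{L^{2n}}{(2n)!}\prod_{j=0}^{n-1}(c_R-2j\delta)={}_1F_1\!\left(-\frac{c_R}{2\delta};\frac12;-\frac{\delta L^2}2\right),
\end{equation}
which is eq.~\eqref{eq:main}. Its expansion through four loops is
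\begin{equation}\label{eq:4loop}
F=e^{-c_0L^2/2}\left[1-c_Lc_R\left(\frac{L^4}{12}-\frac{C_HL^6}{90}+\Big(\frac{C_H^2}{840}-\frac{c_Lc_R}{672}\Big)L^8+\dots\right)\right].
\end{equation}

\subsection{Checks}

First, eq.~\eqref{eq:2loop} reproduces the coefficient found directly in eq.~\eqref{eq:seagull}. Although we treated the two rays differently, the result is symmetric under $L\leftrightarrow R$. For $\kappa=0$ this holds to all orders by Kummer's transformation.

Second, eq.~\eqref{eq:two} is the dipole formula for three resolved particles~\cite{Catani}. Indeed, $u=\ln(2k\cdot p_1/\mu^2)$ and $w=\ln(2k\cdot p_2/\mu^2)$ on the segment. We did not impose this formula, and it requires the contribution of graph (b) with its exact range.

Third, for $\kappa=0$ every coefficient in eq.~\eqref{eq:rec} can be recovered from ordinary collinear factorization, without eq.~\eqref{eq:add}. Let the emitted scalar be collinear to $f_L$, so that $w$ is large at fixed $u$. The leading powers of $w$ follow from evolving the coefficient $K$ of the light--ray operator $Hf_L$ from $t=0$ to $t=w$. For small momentum fraction, its one--loop kernel~\cite{ERBL} gives
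\begin{equation}
\partial_tK(u)=-\left[c_0t+c_R(t-u)\right]K(u)+c_L\int_0^u\!du'\left[K(u')-K(u)\right].
\end{equation}
Writing $K=e^{-C_Rt^2/2}\sum_nK^{(n)}(ut)^n$, we find $(n+1)^2K^{(n+1)}=(c_R-n\delta)K^{(n)}$, so that $K^{(n)}=G^{(n)}$. The dipole evolution from $t=w$ to $t=u+w$ supplies the remaining $w$--dependent factor of $A$, namely $e^{-C_Ruw}$.

Fourth, the derivation of $A$ does not depend on the spin of the energetic particles. It therefore applies to the soft limit of the three--scalar form factor of ${\rm Tr}\,\phi^3$ in $\mathcal N=4$ super Yang--Mills theory. There $\kappa=0$ and $c_0=c_L=c_R=\hat a=g^2N/16\pi^2$. After removing the exponential of the one--loop term, our result is
\begin{equation}
e^{-\hat auw}\,I_0\big(2\sqrt{\hat auw}\,\big)=1-\tfrac14\hat a^2u^2w^2+\dots
\end{equation}
The two--loop term agrees with the leading logarithms in the soft limit of the exact remainder function of~\cite{BPTW}.

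Finally, for a neutral Higgs field ($C_H=0$), eq.~\eqref{eq:ode} gives $Y=1+\kappa\int_{u+w<L}du\,dw\,e^{c_0uw}$. This is the soft--fermion function of Liu and Penin~\cite{LP}.

\subsection{Size of the corrections}

For $\kappa=0$ and $\delta>0$, as in the SM, the large--$L$ limit of eq.~\eqref{eq:main} is
\begin{equation}
F\simeq\frac{\sqrt\pi}{\Gamma(c_L/2\delta)}\left(\frac{\delta L^2}2\right)^{c_R/2\delta}e^{-C_RL^2/2}\,.
\end{equation}
For $\delta<0$ one exchanges $L$ and $R$ in the subscripts. The exponent is thus set by the smaller of the two Casimirs, which cannot be negative. By contrast, the factor $e^{-c_0L^2/2}$ obtained in~\cite{CCC} grows without bound when $c_0<0$. For example, an abelian theory with opposite left and right charges has $C_L=C_R=-c_0\equiv C$. Our result is then
\begin{equation}
F=e^{-CL^2/2}\cosh\big(\sqrt{2C}\,L\big)\,,
\end{equation}
which never exceeds $e$ and vanishes at high energy.

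In the SM, $\kappa$ is negligible except for $b$ quarks. When $\kappa=0$, QCD contributes only the standard factor $\exp(-\alpha_sL^2/3\pi)$ to the amplitude for quarks. The remaining electroweak factor follows from eq.~\eqref{eq:4loop} and is given in table~\ref{tab:num}.

\begin{table}[h]
\caption{\label{tab:num}Electroweak part of $|F|^2$ for $g^2=0.42$, $g'^2=0.128$ and $M=80.4$ GeV. The last column shows what the leading--power formula $\exp[-(C_L+C_R)L^2/2]$ would give for top quarks.}
\centering
\begin{tabular}{ccccc}
\hline
$m_S$ (TeV) & $L$ & $t\bar t$ & $\tau^+\tau^-$ & leading--power formula\\
\hline
1 & 6.4 & 0.992 & 0.966 & 0.91\\
3 & 8.6 & 0.985 & 0.939 & 0.84\\
30 & 13.2 & 0.960 & 0.856 & 0.66\\
\hline
\end{tabular}
\end{table}

The suppression is much weaker than the leading--power formula suggests, because all $SU(2)$ double logarithms disappear when $c_R=\kappa=0$. They first enter through the two--loop term $-c_Lc_RL^4/12$. For top quarks, this term is about $-43$ times the electroweak term $c_0^2L^4/8$ predicted by exponentiation. For $b$ quarks, the largest electroweak effect is an enhancement from soft top quarks, with $\kappa L^2/2\approx0.2$ at $m_S=3$ TeV.

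\section{Punchline and outlook}\label{sec:end}

We have extended the one--loop study of Higgs--portal annihilation into fermions to all loops at leading logarithmic accuracy. Eq.~\eqref{eq:ode} covers all five channels of~\cite{ARS}, and it reduces to the closed form~\eqref{eq:main} for all of them except $b\bar b$. The charged VEV invalidates Sudakov exponentiation from two loops on. Eq.~\eqref{eq:rec} also gives the double logarithms for annihilation into $f\bar f$ and a soft Higgs boson.

The derivation rests on strong ordering and power counting, as is usual for double--logarithmic resummations. We have not summed subleading logarithms, which at TeV masses can be as large as the electroweak double logarithms or larger.

In the top channel, those double logarithms amount to less than $2\%$ for $m_S\leq3$ TeV. They cannot account for the reductions of $13\%$ to $30\%$ reported in~\cite{ARS}. A direct comparison would require the infrared regulator and the renormalization scheme used there. Our results also concern exclusive rates. The relic abundance depends on the inclusive cross section, of which $t\bar t$ is only a fraction $3m_t^2/4m_S^2$, so they do not change the mass bound of~\cite{EH}.

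The next step is to sum the terms of order $g^{2n}L^{2n-1}$. The six--loop form factor of~\cite{BDT} offers a further test of eq.~\eqref{eq:rec}. The same soft operators should also describe other amplitudes with one insertion of the VEV, such as those of dipole operators.

\end{document}
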